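\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\ft}{\mathbin{\overline{\otimes}_{\mathcal F}}}
\newcommand{\sub}{\subseteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wsp}{\overline{\mathrm{span}}^{\mathrm{w}*}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LO}{L^{1}(G)}
\newcommand{\LT}{L^{2}(G)}
\newcommand{\LI}{L^{\infty}(G)}
\newcommand{\FX}{X\rtimes^{\mathcal F}_{\alpha}G}
\newcommand{\SX}{X\mathbin{\overline{\rtimes}_{\alpha}}G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The non-degeneracy criterion for crossed products]{A short proof of the
non-degeneracy criterion for crossed products of dual operator spaces}
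\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action $\alpha$ of a locally compact group $G$ on a dual operator space $X$
has a Fubini crossed product $\FX$ and a spatial crossed product $\SX$. By a
theorem of Andreou, they are equal exactly when the dual action on $\FX$ is
non-degenerate, and exactly when $A(G)\cdot(\FX)$ spans a w*-dense subspace of
$\FX$. The full theorem is proved here directly from the definitions. One change
of variables on $G\times G$ shows that the dual action is unitarily conjugate to
$\alpha\ot\id$ on $\FX$, and hence that all its slices lie in $\SX$. No duality,
fixed point or commutation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group and let $\alpha$ be an action of $G$ on a dual
operator space $X\sub B(H)$, regarded as a map $\alpha\colon X\to X\vt\LI$. Two
subspaces of $X\vt B(\LT)$ can play the role of a crossed product:
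\begin{itemize}
\item[(a)] the spatial crossed product $\SX$, which is the w*-closed span of the
operators $(1\ot\lambda_s)\alpha(x)$;
\item[(b)] the Fubini crossed product $\FX$, which consists of the operators
fixed by the diagonal action $\alpha\ot\mathrm{Ad}\rho$.
\end{itemize}
Here $\lambda$ and $\rho$ are the left and right regular representations. For an
action by automorphisms of a von Neumann algebra the two spaces agree, by the
Digernes--Takesaki theorem \cite[Corollary X.1.22]{Tak}. In general the first
may be strictly smaller.

D.~Andreou \cite[Theorem 3.17]{An1} characterized equality by the non-degeneracy
of the dual action $\wh\alpha$ on $\FX$, and also by the w*-density of the span
of $A(G)\cdot(\FX)$. His proof embeds $X$ equivariantly in a von Neumann algebra,
determines the fixed points of $\wh\alpha$, and compares two auxiliary actions by
means of a cocycle. The condition involving $A(G)$ needs, in addition, a result
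of \c{S}.~Str\u{a}til\u{a}, D.~Voiculescu and L.~Zsid\'o \cite{SVZ}. In
\cite{An2} he obtained the criterion again, from Takesaki-type duality theorems
for both kinds of crossed product.

J.~Crann and M.~Neufang \cite{CN} showed that equality holds for all $X$ when $G$
has the approximation property, and the converse is proved in \cite{An2}.
Recently J.~Crann, J.~De~Ro and J.~Krajczok \cite{CDK} extended this equivalence
to locally compact quantum groups.

The aim of this note is to prove Andreou's theorem, for arbitrary $G$ and $X$,
without any of this theory. Let $V$ be the unitary on $L^2(G\times G)$ given by
$V\xi(s,t)=\xi(t^{-1}s,t)$. We observe that the equation which \emph{defines}
membership of $T$ in $\FX$ can be rewritten as
\[
\wh\alpha(T)=(1\ot V)\,(\alpha\ot\id)(T)\,(1\ot V^{*}).
\]
View the three factors on the right as matrices with respect to the last copy of
$\LT$. The middle one has entries in $\alpha(X)$ and the outer ones have entries
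in $1\ot L(G)$. So $\wh\alpha(T)$ has entries in $\SX$, and the theorem follows
at once. The right hand side is the familiar map of Takesaki duality, but no
duality theorem is needed. Remark \ref{credit} gives the origin of each
ingredient.

Section 2 contains the definitions, which are those of \cite{An1}. In section 3
we prove the theorem (Theorem \ref{main}) and compare the proof with the earlier
ones. In section 4 we recall how the result of Crann and Neufang follows.

\section{Preliminaries and notation}

Throughout, $G$ is a locally compact group with a left Haar measure and modular
function $\Delta_G$. We write $\BB=B(\LT)$, $\lambda_s\xi(t)=\xi(s^{-1}t)$,
$L(G)=\lambda(G)''$ and $A(G)=L(G)_*$.

For a w*-closed subspace $Y\sub B(K)$, let $Y\vt\BB$ be the w*-closed span of the
operators $y\ot b$ with $y\in Y$, $b\in\BB$. We use three elementary facts.
\begin{itemize}
\item[(T1)] An operator $z$ on $K\ot\LT$ lies in $Y\vt\BB$ if and only if its
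slices $(\id\ot\omega)(z)$, $\omega\in\BB_*$, lie in $Y$. Vector functionals
suffice. (For sufficiency, compress $z$ by $1\ot p$, with $p$ a finite rank
projection, and let $p\uparrow1$.)
\item[(T2)] If $Y$ is a left (right) module over a von Neumann algebra
$N\sub B(K)$, then $Y\vt\BB$ is a left (right) module over $N\vt\BB$, because
multiplication is separately w*-continuous. One may always take $N=\mathbb C1$.
\item[(T3)] A w*-continuous complete contraction $\phi\colon Y\to Z$, applied to
matrix entries, gives a w*-continuous map
$\phi\ot\id\colon Y\vt\BB\to Z\vt\BB$ which commutes with multiplication by
$1\ot b$, $b\in\BB$.
\end{itemize}

Define four unitaries on $L^2(G\times G)$ by
\begin{align*}
U\xi(s,t)&=\Delta_G(t)^{1/2}\xi(st,t), & V\xi(s,t)&=\xi(t^{-1}s,t),\\
W\xi(s,t)&=\xi(s,st), & \Sigma\xi(s,t)&=\xi(t,s).
\end{align*}
From these formulas, $W=\Sigma V^*\Sigma$, the unitary $W$ commutes with
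$\LI\ot1$, and
\begin{equation}\label{lam}
W^*(\lambda_s\ot1)W=\lambda_s\ot\lambda_s=V(1\ot\lambda_s)V^*,\qquad s\in G.
\end{equation}
The slice of $V$ by the vector functional
$\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ is
\begin{equation}\label{slice}
(\id\ot\omega_{\xi,\eta})(V)=\int_G\xi(t)\overline{\eta(t)}\,\lambda_t\,dt
=\lambda(\xi\bar\eta).
\end{equation}
These slices form the w*-dense subalgebra $\lambda(\LO)$ of $L(G)$. In particular
$V\in L(G)\vt\BB$, by (T1).

The comultiplications of $\LI$ and $L(G)$ are $\alpha_G(f)=V^*(f\ot1)V$ and
$\delta_G(y)=W^*(y\ot1)W$. Let $(M,\Delta)$ be either $(\LI,\alpha_G)$ or
$(L(G),\delta_G)$, and put $Y\ft M=(Y\vt\BB)\cap(B(K)\vt M)$.

\begin{defin}
An $M$-\textit{comodule} is a w*-closed subspace $Y\sub B(K)$ together with a
w*-continuous complete isometry $\gamma\colon Y\to Y\ft M$, the \textit{action},
such that $(\gamma\ot\id)\circ\gamma=(\id\ot\Delta)\circ\gamma$. It is
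\textit{non-degenerate} if
\[
Y\vt\BB=\wsp\{(1_K\ot b)\gamma(y):\ b\in\BB,\ y\in Y\}.
\]
\end{defin}

From now on, $(X,\alpha)$ is an $\LI$-comodule with $X\sub B(H)$, and
$K=H\ot\LT$. For an operator $Z$ on $L^2(G\times G)$ we write $Z_{23}=1_H\ot Z$.
The comodule identity then reads
\begin{equation}\label{coass}
(\alpha\ot\id)(\alpha(x))=V_{23}^*(\alpha(x)\ot1)V_{23},\qquad x\in X.
\end{equation}
The standard $L(G)$-action on $B(K)$ and its $A(G)$-module operation are
\[
\delta(T)=W_{23}^*(T\ot1)W_{23},\qquad u\cdot T=(\id\ot u)(\delta(T)).
\]
Each $u\in A(G)$ extends to a normal functional on $\BB$, so $u\cdot T$ is a
slice of $\delta(T)$ in the sense of (T1).

\begin{defin}[\cite{Ha}, \cite{An1}]\label{cp}
For $T\in X\vt\BB$, put
\[
\wt\alpha(T)=(\Sigma U)_{23}^*\,(\alpha\ot\id)(T)\,(\Sigma U)_{23}.
\]
The \textit{Fubini} and the \textit{spatial crossed product} are, respectively,
\begin{align*}
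\FX&=\{T\in X\vt\BB:\ \wt\alpha(T)=T\ot1\},\\
\SX&=\wsp\{(1_H\ot\lambda_s)\alpha(x):\ s\in G,\ x\in X\}.
\end{align*}
The \textit{dual action} $\wh\alpha$ is the restriction of $\delta$ to $\FX$.
\end{defin}

\section{The two crossed products and the main result}

Consider the map
\[
\pi(T)=V_{23}\,(\alpha\ot\id)(T)\,V_{23}^*,\qquad T\in X\vt\BB.
\]
The first lemma relates it to the Fubini crossed product, and the second to the
spatial one.

\begin{lem}\label{fub}
We have $\FX=\{T\in X\vt\BB:\ \pi(T)=\delta(T)\}$.
\end{lem}

\begin{proof}
For $\xi\in C_c(G\times G)$,
\begin{align*}
(WV\Sigma U\xi)(s,t)&=(V\Sigma U\xi)(s,st)=(\Sigma U\xi)(t^{-1},st)\\
&=(U\xi)(st,t^{-1})=\Delta_G(t)^{-1/2}\xi(s,t^{-1}).
\end{align*}
Thus the unitary $(WV\Sigma U)_{23}$ acts on the last tensor factor only, and so
it commutes with $T\ot1$. Conjugation by this unitary turns the equation
$\wt\alpha(T)=T\ot1$ into the equivalent equation $W_{23}\pi(T)W_{23}^*=T\ot1$,
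which says that $\pi(T)=\delta(T)$.
\end{proof}

\begin{lem}\label{spa}
We have $\pi(X\vt\BB)\sub(\SX)\vt\BB$.
\end{lem}

\begin{proof}
Write $S=\SX$. Since $\alpha(X)\sub S$, the map $\alpha\ot\id$ takes its values
in $S\vt\BB$. As $V\in L(G)\vt\BB$, it suffices by (T2) to show that $S$ is a
bimodule over $1_H\ot L(G)$. It is a left module by its definition. Hence, by
\eqref{coass} and (T2),
\[
(\alpha(x)\ot1)V_{23}=V_{23}\,(\alpha\ot\id)(\alpha(x))\in S\vt\BB,\qquad x\in X.
\]
Taking slices and using \eqref{slice}, we get $\alpha(x)(1_H\ot y)\in S$ for all
$y\in\lambda(\LO)$, and so for all $y\in L(G)$. Multiplying on the left by
$1_H\ot\lambda_s$ shows that $S$ is a right module too.
\end{proof}

The equivalence in the next statement is \cite[Theorem 3.17]{An1}.

\begin{thm}\label{main}
For every $\LI$-comodule $(X,\alpha)$, the pair $(\FX,\wh\alpha)$ is an
$L(G)$-comodule containing $\SX$, and
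\begin{align}
\wsp\{(1_K\ot b)\wh\alpha(T):\ b\in\BB,\ T\in\FX\}&=(\SX)\vt\BB,\label{A}\\
\wsp\{u\cdot T:\ u\in A(G),\ T\in\FX\}&=\SX.\label{B}
\end{align}
Consequently, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\FX=\SX$;
\item[(ii)] the $L(G)$-comodule $(\FX,\wh\alpha)$ is non-degenerate;
\item[(iii)] $\FX=\wsp\{u\cdot T:\ u\in A(G),\ T\in\FX\}$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas \ref{fub} and \ref{spa},
\begin{equation}\label{key}
\wh\alpha(\FX)=\pi(\FX)\sub(\SX)\vt\BB.
\end{equation}
This gives the inclusion $\sub$ in \eqref{A} by (T2), and in \eqref{B} by (T1).

For the reverse inclusions, let $T=(1_H\ot\lambda_s)\alpha(x)$, which lies in
$X\vt\BB$. Since $W_{23}$ commutes with $\alpha(x)\ot1$, \eqref{lam} gives
$\delta(T)=T\ot\lambda_s$. By (T3), \eqref{coass} and \eqref{lam}, also
\[
\pi(T)=V_{23}(1_K\ot\lambda_s)V_{23}^*\,(\alpha(x)\ot1)=T\ot\lambda_s.
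\]
So $T\in\FX$ by Lemma \ref{fub}. Moreover,
\[
T\ot b=(1_K\ot b\lambda_s^*)\wh\alpha(T)\quad\text{and}\quad T=u\cdot T
\]
for every $b\in\BB$ and any $u\in A(G)$ with $u(\lambda_s)=1$. This proves
\eqref{A} and \eqref{B}.

Since $\FX$ is w*-closed, we have also shown that $\SX\sub\FX$. By \eqref{key},
the action $\delta$ therefore maps $\FX$ into $(\FX)\ft L(G)$, so that
$(\FX,\wh\alpha)$ is an $L(G)$-comodule.

Finally, by \eqref{B}, condition (iii) is condition (i). By \eqref{A}, condition
(ii) says that $(\FX)\vt\BB=(\SX)\vt\BB$, which is equivalent to (i) by (T1).
\end{proof}

\begin{remark}\label{compare}
The work in the earlier proofs lies in the implications leading to (i). In
\cite{An1}, the step (iii)$\implies$(ii) rests on \cite[Corollary II.1.5]{SVZ}.
The step (ii)$\implies$(i) uses the equality $(\FX)^{\wh\alpha}=\alpha(X)$, which
is derived from the theory of von Neumann algebra actions. It also uses a cocycle
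conjugacy of two $L(G)$-actions, the commutation theorem $R(G)'=L(G)$, and the
w*-density of the span of $L(G)\LI$ in $\BB$. The route of \cite{An2} introduces
two further crossed products, for $L(G)$-comodules, and shows that they coincide.
It also needs the non-degeneracy and saturation of every $\LI$-comodule, in order
to identify the double crossed products with $X\vt\BB$.

Here all of this is replaced by Lemmas \ref{fub} and \ref{spa}. The saving is
possible because we never need to know the range of $\pi$, only the easy upper
bound for it in Lemma \ref{spa}.
\end{remark}

\begin{remark}\label{credit}
The ingredients have the following sources. The map $\pi$ is the one that
implements Takesaki duality; see \cite{NT} and, for operator spaces,
\cite{Ha,An2,DR}. That it agrees with the dual action on a von Neumann algebra
crossed product is classical. The computation of $WV\Sigma U$ is the group case
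of the irreducibility relation of S.~Baaj and G.~Skandalis \cite[\S6]{BS}. Up to
conventions, Lemma \ref{fub} is a rewriting of the equation
$(\alpha\ot\id)(T)=(\id\ot\Delta_l)(T)$, by which the Fubini crossed product is
defined in \cite[Definition 4.1]{DR} and \cite{CDK}. In our notation
$\Delta_l(b)=V^*W^*(b\ot1)WV$, a map which also appears in \cite[\S5]{An1}. The
bimodule property of $\SX$ is well known, and the use of
$\wh\alpha(T)=T\ot\lambda_s$ for the easy inclusion in \eqref{A} is taken from
the proof of (i)$\implies$(ii) in \cite{An1}.

Nor are \eqref{A}, \eqref{B} and \eqref{key} claimed as new statements. They can
be deduced from the duality theory of \cite[\S5]{An2}, and for discrete groups
the inclusion $A(G)\cdot(\FX)\sub\SX$ is in \cite[Example 3.5]{CN}. What is
offered here is their direct derivation from Definition \ref{cp}. Our account of
\cite{An2} and \cite{CDK} is based on the opening sections of those papers, and
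we claim no priority for individual formulas that may occur in their later
sections.
\end{remark}

\section{An application to groups with the approximation property}

For $u\in A(G)$, let $M_u=(\id\ot u)\circ\delta_G\colon L(G)\to L(G)$.
U.~Haagerup and J.~Kraus \cite[Proposition 1.7 and Theorem 1.9]{HK} showed that
if $G$ has the approximation property, then some net $(u_i)$ in $A(G)$ satisfies
$(\id\ot M_{u_i})(z)\to z$ in the w*-topology, for every von Neumann algebra $N$
and every $z\in N\vt L(G)$. Arguing as in \cite[\S4]{An1}, we recover the result
of \cite{CN}.

\begin{cor}
If $G$ has the approximation property, then $\FX=\SX$ for every $\LI$-comodule
$(X,\alpha)$.
\end{cor}

\begin{proof}
Let $T\in\FX$. The comodule identity for $\delta$ gives
\[
\delta(u_i\cdot T)=(\id\ot M_{u_i})(\delta(T))\longrightarrow\delta(T)
\]
in the w*-topology. Conjugating by $W_{23}$, we see that $u_i\cdot T\to T$. Each
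$u_i\cdot T$ belongs to $\SX$ by \eqref{B}, and hence so does $T$.
\end{proof}

\end{document}
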